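\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Mono}{\mathsf{Mono}}
\newcommand{\mDEPTH}{\mathsf{mDEPTH}}
\newcommand{\Pairs}{\mathsf{Pairs}}
\newcommand{\OddFactor}{\mathsf{OddFactor}}
\newcommand{\Matching}{\mathsf{Matching}}
\newcommand{\pairs}{\operatorname{pairs}}
\newcommand{\edge}{\operatorname{edge}}
\newcommand{\blt}{\{0,1\}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Constant-Depth Circuits vs.~Monotone Depth: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavalar and Oliveira (2023) proved that, for every $k\geq 1$, some monotone graph property in $\AC^0$ has no monotone circuits of depth $O(\log^k n)$. We give a short, self-contained proof of their theorem.
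\begin{itemize}
\item[--] The lower bound needs neither the communication complexity of set disjointness nor sunflowers. It consists of a symmetry argument, one application of Cauchy--Schwarz, and the integral $\int_0^1(3-t^2)^m\,dt$. It also reproves the $2^{\Omega(n)}$ monotone formula lower bounds for perfect matching and odd factor.
\item[--] The upper bound needs neither a logspace algorithm nor a padding lemma. We use a property that can be decided after merging vertices modulo small primes.
\end{itemize}
\end{abstract}

\section{Introduction}

Every monotone Boolean function can be computed with $\mathsf{AND}$ and $\mathsf{OR}$ gates alone, but giving up negations can be costly. This note concerns the cost for functions in $\AC^0$, the class of functions with constant-depth circuits of polynomial size.

\paragraph{Separations for $\AC^0$.}
Okol'nishnikova~\cite{Oko82} and Ajtai and Gurevich~\cite{AG87} showed that some monotone functions in $\AC^0$ lie outside monotone $\AC^0$. The main result of Cavalar and Oliveira~\cite{CO23} goes much further: no fixed polylogarithmic monotone depth suffices, even for graph properties. Their proof pads the function $\OddFactor$, which asks if every component of a graph has an even number of vertices. Their upper bound combines Reingold's algorithm~\cite{Rei08}, depth reduction for logspace, small circuits for polylogarithmic thresholds~\cite{HWWY94}, and a padding lemma that preserves invariance under isomorphism.

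\paragraph{The underlying lower bounds.}
The hard part of that proof is a cited theorem, the monotone depth lower bound for $\OddFactor$ of Babai, G\'al and Wigderson~\cite{BGW99}. It adapts the argument of Raz and Wigderson~\cite{RW92} for $\Matching$, which is a reduction from the randomised communication complexity of set disjointness~\cite{KS92,Raz92}. (The weaker disjointness bound of~\cite{BFS86} would also do for the separation.) The later method of G\"o\"os and Pitassi~\cite{GP18} reduces from disjointness too. The bound for $\Matching$ also follows from Rothvo\ss's theorem on the matching polytope~\cite{Rot17}, as noted in~\cite{GJW18}.

A second route is now available. Cavalar, G\"o\"os, Riazanov, Sofronova and Sokolov~\cite{CGRSS26} proved exponential monotone \emph{circuit size} lower bounds for $\Matching$ and $\OddFactor$, using the approximation method and the robust sunflower lemma. By padding, they separated $\AC^0$ from monotone circuits of quasipolynomial size, which answers a question of Grigni and Sipser~\cite{GS92}. Rao~\cite{Rao26} improved their bound for $\Matching$ by means of a spread matching lemma. These size bounds are stronger than the depth separation requires, and we do not reprove them, nor the size bound for $\AC^0[\oplus]$ in~\cite{CO23}.

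\subsection{Results}

We give a new proof of the main theorem of~\cite{CO23}. Here $\mDEPTH[d]$ is the class of functions with fan-in two monotone circuits of depth $O(d(n))$, where $n$ is the input length.

\begin{theorem}[Constant depth vs.~polylogarithmic monotone depth~\cite{CO23}]
\label{thm:main}
For every $k\geq 1$, there is a monotone graph property that belongs to $\AC^0$ and does not belong to $\mDEPTH[(\log n)^k]$.
\end{theorem}

The property is easy to describe: \emph{the graph has $r$ disjoint pairs of vertices such that the two vertices of each pair are joined by a path}, where $r$ is polylogarithmic.

The lower bound comes from the next statement. An \emph{odd split} of a vertex set $V$ of even size is a graph that consists of a clique on some $U\subseteq V$ with $|U|$ odd, a clique on $V\setminus U$, and no other edges.

\begin{theorem}[Perfect matchings vs.~odd splits]
\label{thm:formula}
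Let $m\geq 1$ and $|V|=4m+2$. If a monotone formula accepts every perfect matching on $V$ and rejects every odd split of $V$, then its number of leaves is at least
\[
\frac{1}{m+1}\left(\frac{3}{\sqrt 8}\right)^{m}=2^{\Omega(m)}.
\]
\end{theorem}

Formulas for $\Matching$ and for $\OddFactor$ satisfy the hypothesis, so this recovers their known $2^{\Omega(|V|)}$ lower bounds~\cite{RW92,BGW99}. Both theorems are proved from first principles. The only outside fact we use is Chebyshev's estimate that the $j$-th prime is $O(j\log j)$.

\subsection{Techniques}

\paragraph{The lower bound.}
The starting point is due to Karchmer and Wigderson~\cite{KW90} and Raz and Wigderson~\cite{RW92}. A monotone formula yields a procedure that, given a perfect matching and an odd split, finds a matching edge crossing the split. Two strings $a,b\in\blt^m$ can be encoded as a matching and a split with one planted crossing edge, plus two more for each common $1$ of $a$ and $b$. A random relabelling of the vertices then hides which edge was planted.

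At this point, the classical argument observes that the procedure solves disjointness with bounded error, and invokes a lower bound for that problem. This discards information. The planted edge is found with probability \emph{exactly}
\[
\frac{1}{1+2\ip ab},
\]
and an exact formula is much easier to exploit than a bounded-error guarantee. We multiply it by $(-1)^{\ip ab}$ and sum over all $a$ and $b$. The sum is at least $3^m/(m+1)$, while each leaf of the formula contributes at most $(\sqrt 8)^{m}$. Since $3>\sqrt 8$, there must be exponentially many leaves.

The bound for a single leaf is Lindsey's lemma, the standard discrepancy estimate for the inner product function (see~\cite{BFS86}). The step that is new, to our knowledge, is to apply it to the exact probability above in place of the reduction from disjointness.

\paragraph{The upper bound.}
Merging vertices never increases the number of disjoint connected pairs. Moreover, any given $r$ such pairs survive when we merge vertices modulo a suitable small prime. Our property is therefore an $\mathsf{OR}$ of instances of itself on polylogarithmically many vertices, and these can be solved by brute force in constantly many rounds. Both tools are classical. Hashing modulo primes appears in~\cite{FKS84}, and hashing underlies the $\AC^0$ circuits for polylogarithmic thresholds~\cite{FKPS85,DGS86}. The brute-force step is the depth reduction of Nepomnja\v{s}\v{c}i\u{\i}~\cite{Nep70}. The plan of placing a hard parity problem on polylogarithmically many vertices is that of~\cite{CO23}. Our choice of property makes a separate padding construction unnecessary.

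\subsection{Directions and open problems}

Our lower bound uses the fact that the leaves of a formula partition the pairs of inputs into product sets. Is there an equally short argument for the circuit size bounds of~\cite{CGRSS26,Rao26}? Also, the depth of our $\AC^0$ circuits grows linearly with $k$, so they do not address the question of~\cite{CO23} about monotone simulations of depth-$3$ circuits.

\section{Preliminaries}

\subsection{Notation}

Logarithms are in base $2$. For $a,b\in\blt^m$, we write $\ip ab=\sum_i a_ib_i$, computed over the integers. A graph on $[N]$ is identified with its edge set, and is given to a circuit as $n=\binom N2$ bits. A \emph{graph property} is a Boolean function of these bits that is invariant under permutations of the vertices.

Monotone circuits and formulas have fan-in two $\mathsf{AND}$ and $\mathsf{OR}$ gates, and their inputs are variables or constants. A monotone circuit of depth $d$ unfolds into a monotone formula with at most $2^d$ leaves. Constant-depth circuits have unbounded fan-in, and we measure their size in wires. They may use negations anywhere, since moving these to the inputs changes the size by a constant factor.

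For a graph $G$, let
\[
\pairs(G)=\sum_{C}\big\lfloor |C|/2\big\rfloor,
\]
where $C$ ranges over the vertex sets of the components of $G$. This is the largest number of disjoint pairs of vertices such that each pair lies within a component. Let $\Pairs_{N,r}$ be the function that accepts a graph $G$ on $[N]$ if and only if $\pairs(G)\geq r$. It is a graph property, and it is monotone because adding edges keeps connected pairs connected.

\subsection{Background results}

We need two standard lemmas, and include their proofs.

\begin{lemma}[Karchmer and Wigderson~\cite{KW90}]
\label{lem:kw}
Let $F$ be a monotone formula on graphs. To each pair of graphs $(G,H)$ with $F(G)=1$ and $F(H)=0$ one can assign a leaf of $F$, labelled by an edge $\edge(G,H)\in G\setminus H$, so that the pairs assigned to any given leaf form a product set $\mathcal G\times\mathcal H$.
\end{lemma}
\begin{proof}
Walk down from the root. At an $\mathsf{OR}$ gate, move to the first child that accepts $G$. At an $\mathsf{AND}$ gate, move to the first child that rejects $H$. Every node visited accepts $G$ and rejects $H$, so the walk ends at a leaf labelled by an edge of $G\setminus H$. Each step depends on $G$ alone or on $H$ alone. Hence reaching a given leaf is the conjunction of a condition on $G$ and a condition on $H$.
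\end{proof}

\begin{lemma}[Lindsey]
\label{lem:lindsey}
For all $A,B\subseteq\blt^m$, we have $\sum_{a\in A,\,b\in B}(-1)^{\ip ab}\leq(\sqrt 8)^{m}$.
\end{lemma}
\begin{proof}
The functions $a\mapsto(-1)^{\ip ab}$ are pairwise orthogonal. By Cauchy--Schwarz, the square of the sum is at most
\[
|A|\sum_{a\in\blt^m}\Big(\sum_{b\in B}(-1)^{\ip ab}\Big)^2=|A|\cdot 2^m|B|\leq 8^m.\qedhere
\]
\end{proof}

\section{Constant-Depth Circuits vs.~Monotone Depth}

We prove Theorem~\ref{thm:formula} in Section~\ref{s:lower} and deduce Theorem~\ref{thm:main} in Section~\ref{s:main}. The circuits needed for the latter are constructed in Section~\ref{s:upper}.

\subsection{A monotone formula lower bound for matchings and odd splits}
\label{s:lower}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $F$ be such a formula, with $L$ leaves. Name the vertices $u$, $v$ and $w_i,x_i,y_i,z_i$ for $i\in[m]$. For $a,b\in\blt^m$, define:
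\begin{itemize}
\item the perfect matching $M_a$, which contains $uv$ and, for each $i$, the edges $w_ix_i,\,y_iz_i$ if $a_i=0$, and the edges $w_iy_i,\,x_iz_i$ if $a_i=1$;
\item the odd split $H_b$, given by the set $U_b=\{u\}\cup\bigcup_{i:\,b_i=1}\{w_i,x_i\}$.
\end{itemize}
The set $M_a\setminus H_b$ consists of the edges of $M_a$ with exactly one endpoint in $U_b$. These are $uv$ and the edges $w_iy_i,\,x_iz_i$ with $a_i=b_i=1$. Thus $|M_a\setminus H_b|=1+2\ip ab$.

For a permutation $\pi$ of $V$, the formula accepts $\pi M_a$ and rejects $\pi H_b$. Using Lemma~\ref{lem:kw}, set
\[
e_{a,b}(\pi)=\pi^{-1}\big(\edge(\pi M_a,\pi H_b)\big)\in M_a\setminus H_b.
\]
We claim that this edge is uniformly distributed in $M_a\setminus H_b$ when $\pi$ is uniform. Take any two edges of $M_a\setminus H_b$. Let $\sigma$ be the permutation that swaps their endpoints in $U_b$, swaps their endpoints outside $U_b$, and fixes all other vertices. Then $\sigma M_a=M_a$ and $\sigma H_b=H_b$, so $e_{a,b}(\pi\sigma)=\sigma^{-1}(e_{a,b}(\pi))$. As $\pi\sigma$ is also uniform, the two edges are equally likely. This proves the claim, and hence
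\begin{equation}
\label{eq:exact}
\Pr_\pi\big[e_{a,b}(\pi)=uv\big]=\frac{1}{1+2\ip ab}.
\end{equation}

We now estimate in two ways the sum
\[
S=\sum_{a,b\in\blt^m}\frac{(-1)^{\ip ab}}{1+2\ip ab}.
\]
For fixed $\pi$, let $R_\pi=\{(a,b):e_{a,b}(\pi)=uv\}$. By Lemma~\ref{lem:kw}, $R_\pi$ is a disjoint union of at most $L$ product sets $A\times B$, one for each leaf labelled by the edge $\pi(uv)$. So~\eqref{eq:exact} and Lemma~\ref{lem:lindsey} give
\[
S=\mathop{\mathbb E}_{\pi}\sum_{(a,b)\in R_\pi}(-1)^{\ip ab}\leq L\,(\sqrt 8)^{m}.
\]
On the other hand, $1/(1+2j)=\int_0^1t^{2j}\,dt$, and $a_ib_i=0$ for three of the four values of $(a_i,b_i)$. Therefore
\[
S=\int_0^1\sum_{a,b}(-t^2)^{\ip ab}\,dt=\int_0^1(3-t^2)^m\,dt\geq\int_0^1(3-3t)^m\,dt=\frac{3^m}{m+1}.
\]
Comparing the two estimates gives the bound on $L$.
\end{proof}

\subsection{The separation for a graph property}
\label{s:main}

The remaining ingredient is the following upper bound, proved in the next subsection.

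\begin{lemma}
\label{lem:upper}
Let $c$ be a positive integer and let $1\leq r\leq(\log N)^c$. Then $\Pairs_{N,r}$ has circuits of depth $O(c)$ and size $N^{2+o(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k$ is an integer. Let $m=\lceil\log N\rceil^{k+1}$ and $r=2m+1$. The monotone graph property $\Pairs_{N,r}$ is in $\AC^0$ by Lemma~\ref{lem:upper}.

Suppose it has a monotone circuit of depth $d$, and hence a monotone formula with at most $2^d$ leaves. For large $N$, fix a set $V\subseteq[N]$ of $2r=4m+2$ vertices, and set to $0$ every edge not contained in $V$. Isolated vertices contribute nothing to $\pairs$. A perfect matching on $V$ has $\pairs=r$, whereas an odd split of $V$ has $\pairs=r-1$. Theorem~\ref{thm:formula} thus applies to the restricted formula, and gives
\[
d=\Omega(m)=\Omega\big((\log n)^{k+1}\big),\qquad\text{where }n=\tbinom N2 .\qedhere
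\]
\end{proof}

\subsection{Constant-depth circuits for connected pairs}
\label{s:upper}

We first shrink the graph. For a graph $G$ on $[N]$ and a prime $q$, let $G_q$ be the graph on $\{0,\dots,q-1\}$ in which distinct $i$ and $j$ are adjacent if some edge of $G$ has endpoints congruent to $i$ and $j$ modulo $q$.

\begin{lemma}
\label{lem:hash}
Let $P$ be the set of the first $\lceil 2r^2\log N\rceil+1$ primes. Then $\pairs(G)\geq r$ if and only if $\pairs(G_q)\geq r$ for some $q\in P$.
\end{lemma}
\begin{proof}
Up to isolated vertices, $G_q$ arises from $G$ by merging two vertices at a time. A merge either shrinks one component, or replaces two components of sizes $\alpha$ and $\beta$ by one of size $\alpha+\beta-1$. Since $\lfloor(\alpha+\beta-1)/2\rfloor\leq\lfloor\alpha/2\rfloor+\lfloor\beta/2\rfloor$, we have $\pairs(G_q)\leq\pairs(G)$ for every $q$.

Conversely, take $r$ disjoint connected pairs in $G$. The product of the $\binom{2r}{2}$ positive differences between their $2r$ vertices is at most $N^{2r^2}$, so it has at most $2r^2\log N$ prime divisors. Some $q\in P$ does not divide it. In $G_q$ the $2r$ vertices remain distinct, and each pair remains connected.
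\end{proof}

Next, we handle small inputs.

\begin{lemma}[Folklore; cf.~\cite{Nep70}]
\label{lem:small}
Let $c$ be a positive integer and let $s\leq(\log N)^c$. The following have circuits of depth $O(c)$ and size $N^{o(1)}$:
\begin{enumerate}
\item the reachability relation of a directed graph on $s$ vertices;
\item any function of $s$ bits that depends only on their sum.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\ell=\lceil\sqrt{\log N}\,\rceil$, and put ones on the diagonal of the adjacency matrix. Each entry of the $\ell$-th Boolean power of an $s\times s$ matrix is an $\mathsf{OR}$ of $s^{\ell-1}=N^{o(1)}$ conjunctions of $\ell$ entries. Taking $\ell$-th powers $2c$ times in succession accounts for all paths of length at most $\ell^{2c}$, and $\ell^{2c}\geq s$.

For (2), given bits $\xi_1,\dots,\xi_s$, form the directed graph on $\{0,\dots,s\}^2$ with an arc from $(i-1,j)$ to $(i,j+\xi_i)$ for all $0\leq j<i\leq s$. Each entry of its adjacency matrix is a literal or a constant, and $(0,0)$ reaches $(s,j)$ if and only if $\sum_i\xi_i=j$. Apply (1) with $2c+1$ in place of $c$, and take an $\mathsf{OR}$ over the accepted values of $j$.
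\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $P$ be as in Lemma~\ref{lem:hash}. By Chebyshev's estimate, every $q\in P$ is at most $(\log N)^{2c+2}$ when $N$ is large. For all $q\in P$ in parallel, the circuit does the following.
\begin{enumerate}
\item Compute the adjacency matrix of $G_q$. Each entry is an $\mathsf{OR}$ of input bits.
\item Compute which vertices of $G_q$ are connected.
\item Mark each vertex $i$ whose component contains an even number of vertices $j\leq i$. A component $C$ receives exactly $\lfloor|C|/2\rfloor$ marks.
\item Test whether at least $r$ vertices are marked, that is, whether $\pairs(G_q)\geq r$.
\end{enumerate}
The output is the $\mathsf{OR}$ of these tests, which is correct by Lemma~\ref{lem:hash}. For each $q$, Step~1 has depth $1$ and size $O(N^2)$, and Steps~2--4 have depth $O(c)$ and size $N^{o(1)}$ by Lemma~\ref{lem:small}. As $|P|=N^{o(1)}$, the total size is $N^{2+o(1)}$.
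\end{proof}

\end{document}
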